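\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\sfi}{\mathsf{i}}
\newcommand{\lcr}{[\![}
\newcommand{\rcr}{]\!]}
\newcommand{\lpr}{(\!(}
\newcommand{\rpr}{)\!)}
\let\wh\widehat
\let\wt\widetilde
\let\la\lambda
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

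\begin{document}
\title{Sharp forms of a theorem of Cotti, Dubrovin and Guzzetti}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{34M40, 34M56, 34M30}
\keywords{Stokes matrix, isomonodromic deformation, coalescence, resonance}

\begin{abstract}
The theorem of Cotti, Dubrovin and Guzzetti on the vanishing of Stokes multipliers at a coalescing point is extended to any Poincar\'e rank and to exponential factors that coalesce with arbitrary multiplicities. Exceptions exist, but only at certain resonances, where two formal exponents differ by a positive rational number. In Poincar\'e rank one, we also replace the assumption of holomorphic extension with a sharp condition along a single sequence of parameters.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Consider an isomonodromic family $z\partial_zY=(-\Lambda/z+A(u))Y$ with $\Lambda=\diag(u_1,\dots,u_n)$. Suppose that $A$ is holomorphic near $u^c$ and that $A_{ij}$ vanishes along $u_i=u_j$ for $i\neq j$. G.\,Cotti, B.\,Dubrovin and D.\,Guzzetti \cite{CDG} proved that the $(i,j)$ entries of the Stokes matrices are then zero whenever $u_i^c=u_j^c$. Proofs by Laplace transformation are due to D.\,Guzzetti \cite{Guz21} and C.\,Sabbah \cite{Sab21b}.

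In this statement the Poincar\'e rank is one, the differences $u_i-u_j$ vanish to first order, and the family is holomorphic at $u^c$. Our first result removes the first two restrictions. It concerns integrable systems $\rd Y=(\rd Q+\Omega)Y$, where $Q=\diag(\varphi_i(u,z))$ is any holomorphic family of polar parts and $\Omega$ is logarithmic along $z=0$. A pair $(i,j)$ \emph{coalesces} if the leading coefficient of $\varphi_i-\varphi_j$ vanishes at $u^c$. We write $a_i$ for the exponents of formal monodromy. To each polar part $\varphi$ we attach a set $\Sigma(\varphi)$ of positive rational numbers.

\begin{thA}
If $a_i-a_j\notin\Sigma(\varphi_i-\varphi_j)$ for every coalescing pair, then all Stokes multipliers of coalescing pairs vanish near $u^c$. Moreover:
\begin{enumerate}
\item If $\varphi=c(u)/z^k$ and $d$ is the g.c.d.\ of the multiplicities of the factors of $c$, then $\Sigma(\varphi)=\{k/d,\dots,(d-1)k/d\}+\NN$. Each of these values gives a counterexample to the vanishing.
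\item For one parameter, $\Sigma(\varphi)$ is empty if the critical values of $u\mapsto\varphi(u,z)$ near $u^c$ all tend to infinity as $z\to0$. Every other $\varphi$ occurs, after a ramification, in a counterexample.
\end{enumerate}
\end{thA}

Theorem \ref{th:main} also gives an entry-by-entry statement, and a necessary and sufficient condition for a given system in terms of finitely many coefficients of its formal solution. Our second result removes the third restriction, in Poincar\'e rank one.

\begin{thB}
Let $u^\nu\to u^c$ be a sequence along which the Stokes matrices and the $a_i$ are constant, $A$ is bounded, and $A_{ij}\to0$ for all coalescing pairs. Then, for a coalescing pair, the $(i,j)$ entries of the Stokes matrices vanish unless $\re(a_i-a_j)>0$.
\end{thB}

If $A$ is skew-symmetric, as it is for Frobenius manifolds, one sequence thus suffices for the full conclusion. Theorem \ref{th:seq} raises the threshold from $0$ to any integer $N$ under a condition on $N+1$ formal coefficients. It contains the theorem of \cite{CDG}, and its threshold is optimal. The analogue of Theorem B in Poincar\'e rank two is false (Remark \ref{rem:sharp}).

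The proofs go as follows.
\begin{itemize}
\item In Section \ref{sec:crit}, Cauchy's formula in the parameter and the relative Watson lemma of Malgrange and Ramis \cite{MR} show that multipliers vanish when a formal subbundle has no pole in $u$. For factors $\varphi_i=f_i(u)/z$, systems whose whole formal decomposition extends across the coalescence locus were classified in \cite{Sab21a}.
\item Such an extension is an assumption in that classification. It is proved in \cite[Prop.\,19.3]{CDG} for $f_i=u_i$, and it fails in general. In Section \ref{sec:res} we locate the obstruction. As in \cite{Sab21a}, we resolve the exponential factors by blowing up. This reduces a Riccati equation to Pfaffian equations of the kind considered in \cite{GS}. Theorem A is then obtained in Section \ref{sec:main}.
\item In Section \ref{sec:seq} we pass to the Fuchsian Laplace transform, following \cite{Guz21,Sab21b}, and argue by induction on the scales at which its poles collide. Asymptotics at such collisions were obtained by Jimbo \cite{Jim} for Painlev\'e VI, by Xu \cite{Xu} in the Hermitian case, and by Tang and Xu \cite{TX} for generic solutions. We need neither reality nor genericity.
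\end{itemize}

\section{A criterion for the vanishing of coalescing Stokes multipliers}\label{sec:crit}

Let $U$ be a small ball, of any dimension, centered at $u^c$. On the product of $U$ with a disc centered at $z=0$, we consider an integrable system
\begin{equation}\label{eq:sys}
\rd Y=(\rd Q+\Omega)Y.
\end{equation}
The matrix $Q$ is diagonal with entries in $z^{-1}\cO(U)[z^{-1}]$. The matrix $\Omega$ is \emph{logarithmic}, that is, a combination of $\rd z/z$ and the $\rd u_l$ with holomorphic coefficients. The hypothesis of \cite[Th.\,3.7]{Sab21b} is the case $Q=\Lambda/z$, $\Omega=A\,\rd z/z+[\rd\Lambda,R]$ with $R$ holomorphic.

Let $\varphi=c(u)z^{-k}+\cdots$ be a nonzero difference of entries of $Q$, and let $\omega$ be the corresponding entry of $\Omega$. By integrability, $\rd\varphi\wedge\omega$ is logarithmic. Its leading term gives
\begin{equation}\label{eq:lead}
\omega\equiv\alpha(u)\Bigl(\frac{\rd z}z-\frac{\rd c}{kc}\Bigr)\bmod z,\qquad\text{hence $\alpha=0$ on $\{c=0\}$}.
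\end{equation}
It follows that the part of $\Omega\bmod z$ which commutes with $Q$ is integrable. After a base change depending on $u$ only, this part is $L\,\rd z/z$ with $L$ constant.

We write $\CC^n=\bigoplus V_i$, where $Q=\varphi_i$ on $V_i$, the restriction $L_i$ of $L$ has a single eigenvalue $a_i$, and the pairs $(\varphi_i,a_i)$ are distinct. Entries and columns of matrices are taken blockwise. If $\varphi_i=\varphi_j$ with $i\neq j$, we assume that $a_i-a_j\notin\ZZ$. When $Q$ has distinct entries, as in \cite{CDG}, this assumption is void and the $V_i$ are lines.

If $\varphi_i-\varphi_j=c_{ij}(u)z^{-k_{ij}}+\cdots$ with $c_{ij}\not\equiv0$, we call $k_{ij}$ the \emph{level} of $(i,j)$. The pair, and the corresponding entry of a matrix, are \emph{coalescing} if $c_{ij}(u^c)=0$. Let $Z$ be the union of the zero sets of the $c_{ij}$. We shrink $U$ so that each irreducible component of $Z$ contains $u^c$. The usual recursion gives a unique formal solution
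\[
\wh Ge^Qz^L,\qquad \wh G=\id+\sum_{p\geq1}G_p(u)z^p,
\]
where the $G_p$ are meromorphic with poles on $Z$. A series is \emph{pole-free} if it lies in $\cO(U)\lcr z\rcr$. A formal $1$-form is \emph{logarithmic} if its coefficients on $\rd z/z$ and the $\rd u_l$ are pole-free.

A direction $\theta$ is \emph{singular} for $(i,j)$ at $u$ if $c_{ij}(u)e^{-\sfi k_{ij}\theta}$ is real and negative. For fixed $(u,\theta)$ this is a strict order on the indices. We use two classical facts, valid for $u\notin Z$.
\begin{enumerate}
\item[(F1)] For nonsingular $\theta$, the multisum $G_\theta$ of $\wh G$ gives a solution $Y_\theta(u)=G_\theta e^Qz^L$ of the system in $z$. It depends only on the interval between singular directions that contains $\theta$, and $G_\theta\sim\wh G$ near the closure of this interval. The \emph{Stokes factor} $S_\theta(u)$ is defined by $Y_{\theta+}=Y_{\theta-}S_\theta$. The $(i,j)$ entry of $S_\theta-\id$ is zero unless $\theta$ is singular for $(i,j)$ (see \cite{LR}).
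\item[(F2)] The solution of \eqref{eq:sys} which extends $Y_\theta(u^o)$ has the expansion $\wh Ge^Qz^L$ near that closed interval, uniformly for $u$ near $u^o$, and it equals $Y_\theta(u)$ (see \cite[Chap.\,II]{Sab02} and \cite[\S10]{Boa}).
\end{enumerate}

We call $\theta$ \emph{$k$-admissible} if it is singular at $u^c$ for no pair of level $<k$, and \emph{admissible} if this holds for every $k$. Only finitely many directions modulo $2\pi$ are excluded, and none if $k$ is the lowest level. For a set $J$ of indices with complement $J'$, we put $P_J(G)=G_{J'J}G_{JJ}^{-1}$. The graph of $P_J(G)$ is the span of the columns of $G$ indexed by $J$.

\begin{proposition}\label{prop:crit}\leavevmode
\begin{enumerate}
\item Assume that $P_J(\wh G)$ is pole-free and that $\theta^o$ is $k$-admissible. Then, for $(u,\theta)$ near $(u^c,\theta^o)$, we have $S_\theta(u)_{ij}=0$ for each coalescing pair of level $\leq k$ with $i\notin J$ and $j\in J$.
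\item If $\wh G$ is pole-free, the coalescing entries of $S_\theta(u)$ vanish for all $\theta$ and all $u$ near $u^c$.
\item Assume that $\theta^o$ is admissible and that the coalescing entries in the $j$-th column of $S_\theta(u)$ vanish near $(u^c,\theta^o)$. Then the $j$-th column of $\wh G$ is pole-free.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of \textup{(1)}]
We use the terminology of Appendix \ref{app:W}. In particular, \emph{of order $p$} means $O(e^{-\varepsilon/|z|^p})$ for some $\varepsilon>0$, and $I_p(\theta)=[\theta-\pi/2p,\theta+\pi/2p]$.

\emph{Reduction.} Put $X=P_J(S_\theta(u))$. Then $X_{ij}=0$ unless $\theta$ is singular for $(i,j)$, and $S_{ij}=\sum_{l\in J}X_{il}S_{lj}$. Let $(i,j)$ be as in the statement, and let $\theta$ be singular for $(i,l)$ and $(l,j)$. Either $k_{il}<k_{ij}$ or $|c_{il}(u)|\leq|c_{ij}(u)|$. Near $(u^c,\theta^o)$, both cases force $(i,l)$ to be coalescing. So it suffices to prove the assertion for $X$. By induction on $k$ and by admissibility, we may assume that $X$ has no nonzero entry of level $<k$ near $(u^c,\theta^o)$.

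Set $P_\pm=P_J(G_{\theta\pm})$. The matrix $G_{\theta-}z^L$ and its inverse have moderate growth. It sends the graphs of $0$ and $e^QXe^{-Q}$ to those of $P_-$ and $P_+$. Hence
\begin{equation}\label{eq:jump}
\|P_+-P_-\|\text{ and }\|e^QXe^{-Q}\|\text{ are comparable up to powers of }|z|.
\end{equation}

\emph{Cochains attached to $(u,\theta)$.} Let $P^{(0)}$ be the cochain on the whole circle formed by the $P_J(G_{\theta'})$. For $p\geq1$ we define $P^{(p)}$ near $I_p(\theta)$. Let $\theta_1<\dots<\theta_r$ be the singular directions strictly between $\theta$ and a nonsingular $\theta'>\theta$. Put $T_s=e^Qz^LS_{\theta_s}z^{-L}e^{-Q}$, and obtain $T_s^{(p)}$ from $T_s$ by erasing the entries of level $>p$. Around $\theta'$, the member of $P^{(p)}$ is
\[
P_J\bigl(G_{\theta'}(T_1^{(p)}\cdots T_r^{(p)})^{-1}\bigr).
\]
We proceed symmetrically for $\theta'<\theta$. An entry of level $l\leq p$ of $T_s$ has order $l$ near $[\theta_s,\theta+\pi/2p]$, because this interval has length $<\pi/2l$. Moreover $T_s-T_s^{(p)}$ has order $p+1$ near $\theta_s$. Therefore:
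\begin{enumerate}
\item[(i)] $P^{(0)}\sim P_J(\wh G)$, and its jumps have order $1$;
\item[(ii)] the jumps of $P^{(p)}$ have order $p+1$, except possibly the jump $P_+-P_-$ at $\theta$;
\item[(iii)] $P^{(p)}-P^{(p-1)}$ has order $p$ near $I_p(\theta)$.
\end{enumerate}
Extend the $Y_{\theta'}$ as solutions of \eqref{eq:sys} and keep the $S_{\theta_s}$ fixed. By (F2), these properties then hold uniformly for nearby parameters.

\emph{Cauchy's formula.} Choose coordinates $u=(t,v)$ centered at $u^c$ such that a small circle $\Gamma$ around $0$ in the $t$-axis avoids $Z$. Divide $\Gamma$ into short arcs. On each arc use the extension of the cochains attached to $\theta^o$ and to one point of $\Gamma$. For $p\leq k-1$ there is no exception in (ii), by \eqref{eq:jump} and the induction hypothesis. On a common refinement of the coverings, set
\[
h^{(p)}(t,v,z)=\frac1{2\pi\sfi}\int_\Gamma P^{(p)}(t',v,z)\frac{\rd t'}{t'-t},\qquad 0\leq p\leq k-1.
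\]
For $u$ near $u^c$ these cochains satisfy (ii), without exception, and (iii). They satisfy (i) because $P_J(\wh G)$ is pole-free. The jumps of $h=h^{(k-1)}$ are $O(e^{-2\rho/|z|^k})$ for some $\rho>0$ \emph{independent of $u$}.

\emph{Comparison.} Fix $u\notin Z$ near $u^c$ and a nonsingular $\theta'$ near $\theta^o$. Let $P^{(p)}$ now be attached to $(u,\theta')$. By Lemma \ref{lem:W}(1), $h^{(0)}-P^{(0)}$ has order $1$. By (iii) and Lemma \ref{lem:W}(3), we find successively that $h^{(p)}-P^{(p)}$ has order $p+1$ near $I_{p+1}(\theta')$, for $p\leq k-1$. So $h-P^{(k)}$ has order $k$ near $I_k(\theta')$. Lemma \ref{lem:W}(2) then shows that it is $O(e^{-\rho/|z|^k})$ for $|\arg z-\theta'|\leq\pi/4k$.

Taking $\theta'$ on either side of $\theta$, we get $P_+-P_-=O(e^{-\rho/|z|^k})$ on the ray $\arg z=\theta$. If $X_{ij}\neq0$ and $k_{ij}=k$, then \eqref{eq:jump} gives $|c_{ij}(u)|\geq\rho$. For a coalescing pair this fails near $u^c$.
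\end{proof}

\begin{proof}[Proof of \textup{(2)} and \textup{(3)}]
For (2), fix any $\theta^o$ and a small $\delta>0$, so that $\theta^o\pm\delta$ are admissible. By (1), $S_\theta(u)=\id$ near $(u^c,\theta^o\pm\delta)$. By (F2), the ordered product $S$ of the factors with $|\theta-\theta^o|<\delta$ is thus independent of $u\notin Z$ near $u^c$. These factors are triangular for the strict order $\re(c_{ij}(u)e^{-\sfi k_{ij}\theta^o})<0$. For a coalescing pair $c_{ij}$ takes all arguments near $u^c$, so $S_{ij}=0$.

Suppose that some factor has a nonzero coalescing entry $(i,j)$. Choose one for which the interval between $j$ and $i$ in this order is minimal. The non-coalescing pairs which occur in the factors have $\theta^o$ as a singular direction at $u^c$. By transitivity, products of their entries do not contribute to $S_{ij}$. By minimality, $S_{ij}$ is then equal to the chosen entry, a contradiction. We conclude by compactness of the circle of directions.

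For (3), the $j$-th column of $S_\theta(u)-\id$ is zero near $(u^c,\theta^o)$. By (F2), the $j$-th column of $Y_{\theta^o}(u)$ is a single-valued solution of \eqref{eq:sys} for $u\notin Z$ near $u^c$. It extends across $Z$, since the system is nonsingular for $z\neq0$. Cauchy's formula on $\Gamma$ therefore holds for the $j$-th column of $G_{\theta^o}$. It passes to the coefficients of the expansion, which is uniform near $\Gamma$.
\end{proof}

\section{Resonances and poles of the formal solution}\label{sec:res}

Let $\varphi=c(u)z^{-k}+\cdots$ be a nonzero polar part such that every component of $\{c=0\}$ contains $u^c$. For $a\in\CC$ put $\nabla_af=\rd f-f\,\rd\varphi-af\,\rd z/z$. We define $\Sigma(\varphi)$ as the set of $a$ for which there is a power series $f$ in $z$, with coefficients meromorphic on $U$, such that $\nabla_af$ is logarithmic and $f$ is not pole-free. The $\rd z$-component shows that such an $f$ is divisible by $z^k$ and has poles only on $\{c=0\}$. In particular $\Sigma(\varphi)=\emptyset$ if $c(u^c)\neq0$.

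When there is one parameter $t$, we call $\varphi$ \emph{tame} at $t^o$ if $\varphi\to\infty$ as $(t,z)\to(t^o,0)$ within $\{\partial_t\varphi=0,\ z\neq0\}$. In general, $\varphi$ is \emph{tame} if, at each point of a dense subset of $\{c=0\}$, it is tame on some curve through that point not contained in $\{c=0\}$.

For example, $\varphi$ is tame if $c$ is reduced. It is also tame if $k\geq2$ and $c$ is coprime to the next coefficient, whatever the multiplicities of $c$. Indeed, on a generic transversal curve $z^k\varphi=c(t)+z\cdot\text{unit}$, and on the critical locus $c'(t)=O(z)$, so that $c(t)=o(z)$.

\begin{proposition}\label{prop:Sigma}\leavevmode
\begin{enumerate}
\item $\Sigma(\varphi)\subset\QQ_{>0}$.
\item Let $\varphi=c(u)/z^k$ with $c(u^c)=0$, and let $d$ be the g.c.d.\ of the multiplicities of the irreducible factors of $c$. Then $\Sigma(\varphi)=\{p+lk/d\mid p,l\in\ZZ,\ p\geq0,\ 0<l<d\}$.
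\item If $\varphi$ is tame, then $\Sigma(\varphi)=\emptyset$.
\end{enumerate}
\end{proposition}

Returning to \eqref{eq:sys}, we call $(i,j)$ \emph{resonant} if $\varphi_i\neq\varphi_j$ and $a_i-a_j\in\Sigma(\varphi_i-\varphi_j)$. We call $(i,j)$ \emph{linked} if there is a chain of resonant pairs $(i,i_1),(i_1,i_2),\dots,(i_r,j)$, possibly reduced to $(i,j)$.

\begin{proposition}\label{prop:formal}\leavevmode
\begin{enumerate}
\item If no resonant pair has $i\notin J$ and $j\in J$, then $P_J(\wh G)$ is pole-free.
\item If $G_p$ is holomorphic whenever $p<a_i-a_j+k_{ij}$ for some resonant pair, then $\wh G$ is pole-free.
\end{enumerate}
\end{proposition}

Both rest on a lemma in two variables. Let $\fm$ be the maximal ideal of $\CC\lcr x,y\rcr$.

\begin{lemma}\label{lem:two}
Let $\Phi$ be a diagonal matrix with entries in $\CC\{x,y\}[1/xy]$. Let $M$ be a constant matrix commuting with $\Phi$ and having no eigenvalue in $\QQ_{>0}$, and let $p,q\in\NN$. Let $F(P)$ be polynomial in the vector $P$, with coefficients in $\fm\,\rd x/x+\fm\,\rd y/y$. If the system
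\[
\rd P=\bigl(\rd\Phi+M\,\rd\log(x^py^q)\bigr)P+F(P)
\]
is integrable, it has a solution with entries in $\fm$.
\end{lemma}

\begin{proof}
Let $K=\CC(y/x)\lpr x\rpr$. Its elements are the series $\sum_{l\geq l_0}f_l$ with $f_l$ rational and homogeneous of degree $l$. Let $v$ be its valuation and $K_+=\{v>0\}$. Put $\vartheta=x\partial_x+y\partial_y$. Contracting the system with $\vartheta$ gives
\begin{equation}\label{eq:euler}
DP=F_\vartheta(P),\qquad D=\vartheta-\vartheta\Phi-(p+q)M.
\end{equation}
Consider the eigenspace of $\Phi$ for an entry $\varphi$. If $v(\varphi)<0$, then $v(\vartheta\varphi)<0$, so $D$ is bijective over $K$ and lowers $v$. If $v(\varphi)\geq0$, then $v(\vartheta\varphi)>0$. In that case $D$ is bijective over $K_+$ and preserves $v$, since $l-(p+q)M$ is invertible for $l\geq1$. Thus $D^{-1}F_\vartheta$ is a contraction, and \eqref{eq:euler} has a unique solution $P$ over $K_+$. Uniqueness persists if $\CC(y/x)$ is replaced with its completion at a point of $\PP^1$.

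The difference between the two sides of the full system has the form $\eta\,\rd\log(y/x)$. Integrability gives $D\eta=F_\vartheta'(P)\eta$. The components of $\eta$ with $v(\varphi)\geq0$ lie in $K_+$, so $v(D\eta)\leq v(\eta)$. Since $F_\vartheta'(P)$ raises $v$, we get $\eta=0$.

It remains to show that the homogeneous components of $P$ are polynomials. We use induction on the number of point blow-ups needed to turn all entries of $\Phi$ into maps to $\PP^1$. If none is needed, each $\varphi$ is either holomorphic or a unit divided by a nonconstant monomial. Then $\vartheta\varphi$ or its inverse lies in $\fm$, and the contraction preserves $\fm$.

Otherwise blow up the origin. At a point $e$ of the exceptional line $E$, take standard coordinates $(x',y')$ with $E=\{x'=0\}$ and $\vartheta=x'\partial_{x'}$. The pulled back system is of the same type. By induction it has a formal solution $P'$ vanishing at $e$.

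We claim that $P'$ vanishes on $E$. Let $P_0$ be the restriction to $E$ of its component in the $\varphi$-eigenspace. If $v(\varphi)<0$, then $P_0=0$ by \eqref{eq:euler}. If not, since $F$ vanishes on $E$, we have
\[
y'\partial_{y'}P_0=\bigl(y'\partial_{y'}\varphi_{|E}+(q'+O(y'))M\bigr)P_0,\qquad q'\in\NN,\quad P_0(e)=0.
\]
The terms of lowest order force $P_0=0$, whether or not $\varphi_{|E}$ has a pole at $e$.

By uniqueness $P'=P$. Each homogeneous component of $P$ is therefore regular at every point of $E$, hence is a polynomial.
\end{proof}

\begin{lemma}\label{lem:Q}
If $a_i-a_j\notin\QQ_{>0}$ for all $i\notin J$ and $j\in J$, then $P_J(\wh G)$ is pole-free. This holds even if $\Omega$ is only a formal logarithmic form.
\end{lemma}

\begin{proof}
We first make the residue of $\Omega$ at $u^c$ equal to $L$. Its coalescing entries vanish by \eqref{eq:lead}. Any other entry with $\varphi_i\neq\varphi_j$ is removed by a base change $\id+z^{k_{ij}}C$, where $C$ is a constant block in position $(i,j)$. This does not affect the conclusion.

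A meromorphic function is holomorphic at $u^c$ if its pullback to every germ of curve through $u^c$, not contained in $Z$, is holomorphic. So we may assume that there is one parameter $t$. With $\Theta=\rd Q+\Omega$, the graph of $P$ is stable under the connection if and only if
\begin{equation}\label{eq:ric}
\rd P=\Theta_{J'J}+\Theta_{J'J'}P-P\Theta_{JJ}-P\Theta_{JJ'}P.
\end{equation}
Lemma \ref{lem:two} applies with $(x,y)=(t,z)$ and $MP=L_{J'J'}P-PL_{JJ}$. It gives a solution $P$ over $\fm$.

The image of its graph by $\wh G^{-1}$ is the graph of some $X\equiv P\bmod z$ over $\CC\lpr t\rpr\lcr z\rcr$, which solves \eqref{eq:ric} for $\Theta=\rd Q+L\,\rd z/z$. The entries of $X$ with $\varphi_i\neq\varphi_j$ vanish. The others are independent of $t$, vanish at the origin and satisfy $z\partial_zX=MX$, so they vanish too. Hence $P=P_J(\wh G)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Sigma}]
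(1) Apply Lemma \ref{lem:Q} with $J=\{2\}$ to
\begin{equation}\label{eq:ranktwo}
Q=\begin{pmatrix}\varphi&0\\0&0\end{pmatrix},\quad
\Omega=\begin{pmatrix}a\,\rd z/z&\nabla_af\\0&0\end{pmatrix},\quad\text{for which}\quad
\wh G=\begin{pmatrix}1&f\\0&1\end{pmatrix}.
\end{equation}

(2) Let $a=p+lk/d$ and $\gamma=c^{1/d}z^{-k/d}$, where $c^{1/d}$ is holomorphic. The form $z^a\rd(\gamma^l)$ is convergent and logarithmic. Repeated integration by parts in $z^ae^{\gamma^d}\int e^{-\gamma^d}\rd(\gamma^l)$ gives a series
\begin{equation}\label{eq:gamma}
f=-\tfrac ld\,c^{l/d-1}z^{p+k}+\cdots\quad\text{with}\quad\nabla_af=z^a\rd(\gamma^l).
\end{equation}
It has a pole, so $a\in\Sigma(\varphi)$.

Conversely, let $f=\sum f_sz^s$ be such that $\nabla_af$ is logarithmic. Then $(s-a)f_s+kcf_{s+k}$ and $\rd f_s-f_{s+k}\rd c$ are holomorphic for all $s$. Let $g=f_{p+k}$, with $p\geq0$, be the first coefficient having a pole, and put $\alpha=(a-p)/k$. Taking $s=p$, we see that $g\,\rd c$ is holomorphic. Taking $s=p+k$ and eliminating $f_{p+2k}$, we get
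\[
c\,\rd g+(1-\alpha)g\,\rd c\in c\,\Omega^1_U+\cO_U\,\rd c.
\]
At a generic pole of $g$, choose coordinates with $c=t^m$ and $g=t^{e-m}(g_0(v)+O(t))$, where $g_0\not\equiv0$. Then $0<e<m$. The terms of lowest order in the last relation give $e=\alpha m$ and $\rd g_0=0$. In particular $\alpha$ is rational and $0<\alpha<1$.

Let $q$ be a denominator of $\alpha$. The function $g^qc^{q(1-\alpha)}$ is holomorphic. It is a nonzero constant on each component of $\{c=0\}$ where $g$ has a pole, and it is zero on the other components. All components contain $u^c$, so $g$ has a pole on each of them. Thus $\alpha m\in\ZZ$ for every multiplicity $m$, that is, $\alpha d\in\ZZ$.

(3) A coefficient with a pole tends to infinity along a nonempty open subset of $\{c=0\}$. We may therefore assume that there is one parameter $t$. After a ramification in $z$, we have
\[
\varphi=\text{unit}\cdot z^{-k}\prod_{l=1}^m(t-\tau_l(z)),\qquad\tau_l\in z\CC\{z\},\quad k\geq1.
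\]
We show by induction on $k$ that, for any tame function of this form, each $\nabla_a$-closed $1$-form over $\CC\lcr t,z\rcr[1/z]$ has a primitive in this ring. This suffices, since $\nabla_a$ is injective on $\CC\lpr t\rpr\lpr z\rpr$.

A closed form has a unique primitive as soon as one component of $\nabla_a$ is bijective. This settles the case $m=0$, using $z\partial_z$, and the case $m=1$, using $\partial_t$. Let $m\geq2$. The critical curve passes through the origin, and $t=O(z)$ on it. So $\varphi=O(z^{m-k})$ there, and tameness gives $k>m$. In the notation of Lemma \ref{lem:two} we have $v(\varphi)<0$, hence a unique primitive $f\in K$.

Blow up the origin. At each point of $E$ in the chart $(t/z,z)$, the function $\varphi$ is tame and of the same form, with $k-m$ in place of $k$. By induction and uniqueness, the homogeneous components of $f$ are regular there. At the remaining point write $z=tw$, so that $\varphi=\text{unit}/(t^{k-m}w^k)$. The $\vartheta$-component of $\nabla_a$ is bijective on $\CC\lcr t,w\rcr[1/tw]$, so $z^Nf\in\CC\lcr t,w\rcr$ for some $N\geq0$. All homogeneous components of $z^Nf$ are then polynomials.
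\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:formal}]
Write $j\prec i$ if $a_i-a_j\in\QQ_{>0}$. Lemma \ref{lem:Q} applies to $J_j=\{j\}\cup\{i\mid j\prec i\}$. Let $H$ be the matrix whose $j$-th column is that of $\binom{\id}{P_{J_j}(\wh G)}$. It is pole-free, $H\equiv\id\bmod z$, and $[\rd Q,H]$ is logarithmic by \eqref{eq:ric}. We have $\wh G=HT$, where $T_{ij}=0$ unless $i=j$ or $j\prec i$, and
\begin{equation}\label{eq:T}
\rd T=(\rd Q+\Omega')T-T(\rd Q+L\,\rd z/z),\qquad\Omega'=H^{-1}([\rd Q,H]+\Omega H-\rd H).
\end{equation}
The form $\Omega'$ is logarithmic, and it is triangular like $T$. The $\rd z$-component of the $(i,i)$ entry of \eqref{eq:T} determines $T_{ii}$ recursively and shows that it is pole-free. We absorb these blocks in $H$, so that $T_{ii}=\id$ and $\Omega'_{ii}=L_i\,\rd z/z$.

(1) We remove the unlinked entries $T_{ij}$, $j\prec i$, by induction on the length of the longest $\prec$-chain from $j$ to $i$. Suppose that the shorter unlinked entries of $T$ vanish. Being linked is transitive, so those of $\Omega'$ vanish as well, and $\Omega'_{il}T_{lj}=0$ for $j\prec l\prec i$. Hence
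\[
\rd T_{ij}-T_{ij}\,\rd(\varphi_i-\varphi_j)-(L_iT_{ij}-T_{ij}L_j)\,\rd z/z=\Omega'_{ij}.
\]
Choose a basis in which $X\mapsto L_iX-XL_j$ is triangular, and treat the coordinates $f$ of $T_{ij}$ in turn. Each $\nabla_{a_i-a_j}f$ is logarithmic. So $f$ is pole-free, because the pair is not resonant or, if $\varphi_i=\varphi_j$, because $a_i-a_j\notin\ZZ$. It follows that $T_{ij}\,\rd(\varphi_i-\varphi_j)$ is logarithmic.

Regarding $T_{ij}$ as a matrix with a single nonzero block, replace $(H,T)$ with $(H(\id+T_{ij}),(\id-T_{ij})T)$. This preserves the properties of $H$, removes $T_{ij}$, and otherwise changes only longer entries. In the end $T_{J'J}=0$, so $P_J(\wh G)=P_J(H)$ is pole-free.

(2) We run the same induction on all pairs. Only resonant pairs need a new argument. Let $(i,j)$ be one, put $a=a_i-a_j$ and $k=k_{ij}$, and let $N$ be the least integer $\geq a$. By assumption $T=H^{-1}\wh G$ is pole-free modulo $z^{N+k}$. Write a coordinate of $T_{ij}$ as $f_0+z^{N+k}f_1$, where $f_0$ is a pole-free polynomial. Then $\nabla_{a-N}(z^kf_1)=z^{-N}\nabla_a(z^{N+k}f_1)$ has no pole in $u$ and no negative power of $z$ in its coefficients, so it is logarithmic. Since $a-N\leq0$, Proposition \ref{prop:Sigma}(1) shows that $f_1$ is pole-free.
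\end{proof}

\section{The vanishing theorem for arbitrary rank and multiplicities}\label{sec:main}

\begin{theorem}\label{th:main}
Consider any system \eqref{eq:sys} as in Section \ref{sec:crit}.
\begin{enumerate}
\item Let $(i,j)$ be a coalescing pair which is not linked; this is the case if $a_i-a_j\notin\QQ_{>0}$. Given a compact set of $k_{ij}$-admissible directions, $S_\theta(u)_{ij}=0$ for all $\theta$ in this set and all $u\notin Z$ near $u^c$.
\item The following are equivalent:
\begin{enumerate}
\item the coalescing entries of $S_\theta(u)$ vanish for all $\theta$ and all $u\notin Z$ near $u^c$;
\item $\wh G$ is pole-free;
\item $G_p$ is holomorphic whenever $p<a_i-a_j+k_{ij}$ for some resonant pair.
\end{enumerate}
\end{enumerate}
In particular, \textup{(a)} holds if no pair is resonant.
\end{theorem}

\begin{proof}
For (1), let $J$ consist of $j$ and the $l$ such that $(l,j)$ is linked, and apply Propositions \ref{prop:formal}(1) and \ref{prop:crit}(1). In (2), the equivalence of (a) and (b) follows from Proposition \ref{prop:crit}(2) and (3). That of (b) and (c) follows from Proposition \ref{prop:formal}(2).
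\end{proof}

The next proposition provides the counterexamples and completes the proof of Theorem A.

\begin{proposition}\label{prop:opt}\leavevmode
\begin{enumerate}
\item Let $Q$ have distinct entries whose differences have the form $c_{ij}(u)z^{-k_{ij}}$, as in Poincar\'e rank one, and let $L$ be diagonal. Then \textup{(a)} holds for all systems with these $Q$ and $L$ if and only if no pair is resonant.
\item Let $\dim U=1$ and let $\varphi$ not be tame at $u^c$. After a ramification in $z$, there is a system \eqref{eq:sys} with $\varphi_1=\varphi$ and $\varphi_2=0$ such that $S_\theta(u)_{12}\neq0$ for some $(u,\theta)$ with $u$ arbitrarily close to $u^c$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) If $(i,j)$ is resonant, add the form $z^a\rd(\gamma^l)$ of \eqref{eq:gamma} to the $(i,j)$ entry of $L\,\rd z/z$. As in \eqref{eq:ranktwo}, the resulting system is integrable and $\wh G_{ij}=f$ has a pole. So (a) fails.

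(2) We use the system satisfied by incomplete exponential integrals. Let $m\geq2$ be the vanishing order of $c$ at $u^c=0$. By the versality of the polynomial unfolding of $t^m$, a change of coordinate $t\mapsto t'(t,z)$ makes $z^k\varphi$ a monic polynomial of degree $m$ in $t$. This change preserves logarithmic forms, the ring $\CC\lcr t,z\rcr$ and the critical locus.

Put $\nabla_t=\partial_t-\partial_t\varphi$ and $\nabla_z=z\partial_z-z\partial_z\varphi$. The cokernel $\mathscr G$ of $\nabla_t$ on $\CC\{z\}[1/z][t]$ has the basis $\beta=(1,t,\dots,t^{m-2})$. Write $\nabla_z\beta=\nabla_t\alpha-\beta B(z)$, where $\alpha$ is a row of polynomials in $t$. This identity is the integrability condition of
\begin{equation}\label{eq:inc}
\rd y=y\,\rd\varphi+(\beta\,\rd t+\alpha\,\rd z/z)w,\qquad\rd w=B(z)w\,\rd z/z.
\end{equation}
The second equation describes the horizontal sections of $\mathscr G$.

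We claim that $0$ is an exponential factor of $\mathscr G$. After a ramification, there is a critical branch $t=\tau(z)$ on which $\varphi$ is bounded. Let $r>0$ be the least rational number such that $\varphi(\tau+z^rs,z)$ has no pole at $z=0$, and ramify again so that $r\in\ZZ$. The value of this function at $z=0$ is a nonconstant polynomial in $s$ with a critical point, so its degree $e$ is at least $2$. Reducing modulo $z$, we see that the cokernel of $\partial_s-\partial_s\varphi$ on $\CC[s]\lcr z\rcr$ is free over $\CC\lcr z\rcr$, with basis $1,\dots,s^{e-2}$. It is stable under $z\partial_z-z\partial_z\varphi$, computed at fixed $s$, which acts on it as $\nabla_z-r$. After inverting $z$, it is therefore a nonzero regular quotient of the formalization of $\mathscr G$. This proves the claim.

By the Turrittin--Levelt theorem, a ramification and a meromorphic base change put the second equation in the form \eqref{eq:sys}, with exponents having real parts in $[0,1)$ and with a block $V_2$ on which $\varphi_2=0$. Replacing $y$ with $z^Ny$ for large $N$ puts all of \eqref{eq:inc} in this form, with $\varphi_1=\varphi$.

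Suppose that the second column of $\wh G$ is pole-free. An eigenvector of $L_2$ then gives $\nabla_t\wh y=\beta\wh w$, with $\wh y\in\CC\lcr t,z\rcr[1/z]$ and $0\neq\wh w\in\CC\lpr z\rpr^{m-1}$. The term of lowest order in $z$ on the left is divisible by $t^{m-1}$, while the right side is nonzero of degree at most $m-2$ in $t$. This is impossible. Since $(1,2)$ is the only coalescing pair in the second column, Proposition \ref{prop:crit}(3) concludes the proof.
\end{proof}

\begin{remark}
For $\varphi$ neither tame nor of the form $c/z^k$, we have not computed $\Sigma(\varphi)$ beyond its inclusion in $\QQ_{>0}$. We do not claim the converse in Proposition \ref{prop:opt}(1) for general $Q$.
\end{remark}

\section{The vanishing theorem along a single sequence}\label{sec:seq}

We now consider a sequence of systems
\[
z\partial_zY=(-\Lambda^\nu/z+A^\nu)Y,\qquad\Lambda^\nu=\diag(u_1^\nu,\dots,u_n^\nu),
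\]
where each $u^\nu$ has distinct coordinates and $u^\nu\to u^c$. We usually omit $\nu$. Let $I$ be a maximal set of indices for which the $u_i^c$ are equal. Fix a direction $\theta$ which is nonsingular at $u^c$ and at every $u^\nu$. The Stokes matrices are $S_+=Y_\theta^{-1}Y_{\theta+\pi}$ and $S_-=Y_{\theta+\pi}^{-1}Y_{\theta+2\pi}$.

\emph{We assume that the diagonal entries $a_i$ of $A^\nu$ and the $I\times I$ blocks of $S_\pm$ do not depend on $\nu$.} This holds for an isomonodromic deformation as long as $u^\nu$ stays in a domain where $\theta$ is nonsingular. The deformation may be branched along $Z$.

\begin{theorem}\label{th:seq}
Assume that $A^\nu$ is bounded and that $A^\nu_{il}\to0$ for all $i\neq l$ in $I$. Let $j\in I$ and $N\geq0$. Assume that the $j$-th columns of $G_1,\dots,G_N$ are bounded and that $(u_i-u_j)(G_{N+1})_{ij}\to0$ for all $i\in I$. Then $(S_\pm)_{ij}=0$ for every $i\in I\smallsetminus\{j\}$ with $\re(a_i-a_j)\leq N$.
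\end{theorem}

Since $(u_i-u_j)(G_1)_{ij}=A_{ij}$ for $i\neq j$, the case $N=0$ is Theorem B. In the setting of \cite{CDG} all $G_p$ are holomorphic, so every $N$ is allowed and we recover the original theorem.

\begin{proof}[Proof for $N=0$]
Let $\cA$ be the algebra of matrices, indexed by a subset of $I$, whose off-diagonal entry $(i,j)$ vanishes unless $\re a_i>\re a_j$. We must show that the $I\times I$ blocks of $S_\pm$ lie in $\cA$. We pass freely to subsequences. Thus we may assume that $A^\nu$ converges, and that all ratios $(u_i-u_j)/|u_k-u_l|$ converge in $\PP^1$.

\emph{Choice of the direction.} Each of $S_\pm$ is an ordered product of Stokes factors, which are triangular for an order in which $I$ is an interval. Taking $I\times I$ blocks respects this product, and each pair occurs in exactly one factor. So the blocks of the factors are recovered from those of $S_\pm$ by a recursion which depends only on the ordering of the singular directions. They are constant along a subsequence, and they all lie in $\cA$ if and only if those of $S_\pm$ do. We may thus assume that $\theta$ is not a limit of singular directions.

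\emph{The Fuchsian system.} Add a scalar to $A$ so that the numbers $b_i=a_i-1$ are not integers and have positive real parts. Consider
\[
(\la-\Lambda)\partial_\la\Psi=(A-\id)\Psi
\]
on the $\la$-plane cut along the half-lines $\ell_i=u_i-e^{\sfi\theta}\mathbb R_{\geq0}$. There is a unique solution $\Psi_i=(\la-u_i)^{b_i}w_i$ with $w_i$ holomorphic at $u_i$ and $w_i(u_i)=e_i$. Near $u_i$, every solution is a multiple of $\Psi_i$ plus a holomorphic solution. Hence continuation across $\ell_i$ sends $\Psi_j$ to $\Psi_j+\kappa_{ij}\Psi_i$ for some $\kappa_{ij}\in\CC$.

By \cite{BJL} (see also \cite[Th.\,I]{Guz16}), the nontrivial off-diagonal entries of one Stokes matrix and of the inverse of the other are the $\kappa_{ij}$, up to nonzero factors depending only on the exponents. So we may assume that the $\kappa_{ij}$ with $i,j\in I$ are constant. We must show that they form a matrix in $\cA$.

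\emph{Rescaling.} Let $i_0\in I$ and put $\la=u_{i_0}+\rho\mu$, where $\rho\to0$ is the distance between two of the $u_i$, $i\in I$. Let $\mu_i\in\PP^1$ be the limit position of $u_i$; it is $\infty$ for $i\notin I$. Away from the $\mu_i$, the system in the variable $\mu$ converges. For $i\in I$, replace the coordinate $x_i$ on $\CC^n$ with $x_i+\sum_{l\notin I}(\lim A_{il})x_l/b_i$. This does not change the basis vectors $e_i$, $i\in I$, and the limit system becomes diagonal:
\begin{equation}\label{eq:limit}
\partial_\mu x_i=\frac{b_i}{\mu-\mu_i}\,x_i\qquad(\text{$=0$ if $\mu_i=\infty$}).
\end{equation}

\emph{Clusters.} Call a nonempty $C\subset I$ a \emph{cluster} if the diameter of $\{u_i\}_{i\in C}$ is negligible compared with its distance to the other $u_l$. The singletons and $I$ are clusters. Choose a point $u_C$ among the $u_i$, $i\in C$, and let $\rho_C$ be its distance to $\{u_l\}_{l\notin C}$. By the choice of $\theta$, there is a fixed $\varepsilon\in(0,1/2)$ such that the closed disc $D_C$ of center $u_C$ and radius $\varepsilon\rho_C$ meets no $\ell_l$ with $l\notin C$.

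Call $J\subset C$ \emph{upper} if $\re a_i\leq\re a_j$ for all $i\in C\smallsetminus J$ and $j\in J$. Put $w_J=\bigwedge_{j\in J}w_j$, $e_J=\bigwedge_{j\in J}e_j$ and $b(J)=\sum_{j\in J}b_j$. We prove the following by induction on the size of the cluster $C$:
\begin{enumerate}
\item[($\alpha$)] $(\kappa_{ij})_{i,j\in C}\in\cA$;
\item[($\beta$)] there are points $\la^*\in D_C$ such that $w_J(\la^*)\to e_J$ for every upper $J\subset C$;
\item[($\gamma$)] if $C\neq I$, then $w_J\to e_J$ uniformly on $D_C$ for every upper $J\subset C$.
\end{enumerate}
Assertion ($\alpha$) for $C=I$ is our goal. For singletons, ($\alpha$) and ($\beta$) are trivial.

\emph{Proof that $(\alpha)$ and $(\beta)$ imply $(\gamma)$.} First, $w_J$ is holomorphic on $D_C$. At $u_i$ with $i\in C\smallsetminus J$, this holds because $\kappa_{ij}=0$ for $j\in J$. At $u_i$ with $i\in J$, it holds because $\bigwedge_J\Psi_j$ is the exterior product of $\Psi_i$ with holomorphic solutions.

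Rescale by $\rho_C$ and divide $w_J$ by its maximum norm on $D_C$, which is attained on the boundary. The differential equations converge near the boundary, so a subsequence converges there. By the maximum principle it converges on the disc, to a nonzero holomorphic limit. By \eqref{eq:limit}, the component of this limit on a basis vector $e_{J_1}$ is a constant multiple of
\[
\mu^{b(J_1\cap C)-b(J)}\prod_{l\in J_1\smallsetminus C,\ \mu_l\neq\infty}(\mu-\mu_l)^{b_l}.
\]
Since $J$ is upper and $\re b_i>0$, the exponent of $\mu$ has real part $\leq0$, with equality only if $J_1\subset C$. A holomorphic limit is therefore constant. With ($\beta$), this gives ($\gamma$).

\emph{Proof of $(\beta)$.} Let $C$ have diameter $\delta>0$, and rescale by $\delta$. The limit positions divide $C$ into smaller clusters $C_1,\dots,C_r$, and each $\rho_{C_s}$ is comparable to $\delta$. Their limit cuts are disjoint. Fix $\mu^*$ off these cuts and put $\la^*=u_C+\delta\mu^*$. By ($\gamma$) for $C_s$ and the convergence to \eqref{eq:limit}, $w_J(\la^*)\to e_J$ if $J$ is upper in $C_s$. If $J$ is upper in $C$, then each $J\cap C_s$ is upper in $C_s$, and we take the exterior product.

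\emph{Proof of $(\alpha)$.} Let $W$ be the matrix with columns $w_j(\la^*)$, $j\in C$. Given $j$, put $J=\{i\in C\mid\re a_i>\re a_j\}$. Subtract from the $j$-th column the combination of the columns in $J$ which removes its coordinates in $J$. By ($\beta$) for $J$ and $J\cup\{j\}$, the result tends to $e_j$. Thus $W=W_1W_2$, where $W_1\to(e_j)_{j\in C}$ and $W_2\in\cA$ is unipotent, though possibly unbounded.

Consider a fixed loop in the $\mu$-plane, based at $\mu^*$, which crosses the cuts of $C_s$ once and no other cut. It acts on $(\Psi_j)_{j\in C}$ by a constant matrix $T$. The monodromy matrix of the system along this loop tends to a diagonal matrix, by \eqref{eq:limit}. With $D=\diag((\la^*-u_j)^{b_j})$, it follows that $W_2DTD^{-1}W_2^{-1}$ tends to a diagonal matrix.

Suppose that $T\notin\cA$. Choose $i\neq j$ with $T_{ij}\neq0$ and $\re(a_i-a_j)$ minimal, hence $\leq0$. By minimality, conjugation by $W_2$ does not change the $(i,j)$ entry of $DTD^{-1}$. The modulus of this entry is comparable to $\delta^{\re(a_i-a_j)}$, which does not tend to zero. This contradiction shows that $T\in\cA$.

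For $i\in C_s$ and $j\in C\smallsetminus C_s$ we have $T_{ij}=\kappa_{ij}+\sum_l\kappa_{il}T_{lj}$, where $l$ runs over the cuts crossed before $\ell_i$. By ($\alpha$) for $C_s$, it follows that $\kappa_{ij}=0$ unless $\re a_i>\re a_j$. This proves ($\alpha$) for $C$.
\end{proof}

\begin{proof}[Proof for $N\geq1$]
We raise $a_j$ by one with a Schlesinger transformation (see \cite{JM}), after adding an auxiliary unknown. Choose $u_0$ distinct from the $u_i^c$ so that $\theta$ stays nonsingular for large $\nu$. Adjoin to the system for $y=(y_l)$ the equation
\[
z\partial_zw=-u_0w/z+(u_0-u_j)y_j.
\]
The old system is a quotient of the new one, so the $I\times I$ blocks of $S_\pm$ are unchanged. Put
\[
\wt y_j=w,\qquad\wt y_l=y_l-(G_1)_{lj}w\quad(l\neq0,j),\qquad\wt y_0=y_j-\frac wz-\frac{a_j+1}{u_0-u_j}\,w.
\]
Using $(u_l-u_j)(G_1)_{lj}=A_{lj}$, we find that $\wt y$ satisfies a system of the same form, with eigenvalues $u_0,\dots,u_n$ and a bounded matrix $\wt A$. We have $\wt A_{00}=-1$ and $\wt A_{jj}=a_j+1$. For $l,m\neq0,j$ we have $\wt A_{lm}=A_{lm}$ and $\wt A_{jm}=0$.

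On the $j$-th formal solution, $w=e^{u_j/z}z^{a_j+1}\sum_p\omega_pz^p$, where $\omega_0=1$ and
\[
\omega_p=(G_p)_{jj}-\frac{a_j+p}{u_0-u_j}\,\omega_{p-1}.
\]
So $\omega_0,\dots,\omega_N$ are bounded. We have $(\wt G_p)_{jj}=\omega_p$ and $(\wt G_p)_{0j}=p\,\omega_p/(u_0-u_j)$, and
\[
(\wt G_p)_{lj}=(G_{p+1})_{lj}-(G_1)_{lj}\,\omega_p\qquad(l\neq0,j).
\]
The new $j$-th column therefore satisfies the assumption with $N-1$ in place of $N$. In particular $\wt A_{lj}=(u_l-u_j)(\wt G_1)_{lj}\to0$ for $l\in I\smallsetminus\{j\}$. We conclude by induction on $N$.
\end{proof}

\begin{remark}\label{rem:sharp}
(1) The bound $N$ is optimal. Let $a\notin\ZZ$ with $\re a>N$, put $t=u_1-u_2$, and take $A=\left(\begin{smallmatrix}a&t^a\\0&0\end{smallmatrix}\right)$. Then
\[
(G_p)_{12}=(a-1)\cdots(a-p+1)\,t^{a-p}.
\]
The series $\wh G_{12}$ is $t^a$ times a divergent series in $z/t$. So the $(1,2)$ multiplier is nonzero and independent of $t>0$, although all assumptions of Theorem \ref{th:seq} hold with $j=2$ as $t\to0^+$.

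(2) Theorem B fails in Poincar\'e rank two. Put $\gamma=t^2/z+1/t$ and $\varphi=\gamma^2-t^{-2}=t^4/z^2+2t/z$. Let $f=-1/(2\gamma)+\cdots\in\CC[t^{\pm1}]\lcr z\rcr$ be the expansion of $e^{\gamma^2}\int_\infty^\gamma e^{-s^2}\rd s$, and let $f_0$ be its truncation modulo $z^3$. Consider \eqref{eq:ranktwo} with $a=0$ and with $e^{-1/t^2}(f-f_0)$ in place of $f$. For $t\neq0$ this is an integrable system, and $\Omega_{12}=e^{-1/t^2}(\rd\gamma-\nabla_0f_0)$ is logarithmic with coefficients polynomial in $z$. It tends to zero faster than any power of $t$ as $t\to0^+$. Nevertheless $a_1=a_2$ and the multipliers are $\pm\sqrt\pi$.
\end{remark}

\appendix
\section{A reminder on Watson's lemma for cochains}\label{app:W}

A \emph{cochain} near a set of directions is a finite family of holomorphic functions, its \emph{members}, on open sectors at $z=0$ which cover these directions. Its \emph{jumps} are the differences of members on overlaps. Estimates are understood for every member, on closed subsectors.

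Part (1) below is a consequence of the Ramis--Sibuya theorem, and part (3) is the relative Watson lemma; see \cite{MR} for both. We include a proof because we need the quantitative form (2).

\begin{lemma}\label{lem:W}\leavevmode
\begin{enumerate}
\item A cochain on the whole circle with zero asymptotic expansion and jumps of order $1$ has order $1$.
\item Let $f$ be a cochain of order $p$ near $I_p(\theta)$, with jumps $O(e^{-\sigma/|z|^p})$. For every $\xi<\sigma$, we have $f=O\bigl(\exp(-\xi\re(e^{\sfi\theta}/z)^p)\bigr)$ in the interior of $I_p(\theta)$.
\item If moreover the jumps have order $p+1$, then $f$ has order $p+1$ in the interior of $I_p(\theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the expansion is of Gevrey order one by the Ramis--Sibuya theorem. Since it is zero, optimizing the remainder estimate gives the result.

For (2) and (3), use the variable $x=(e^{\sfi\theta}/z)^p$ on a half-plane $\re x\geq R$. Cut it along finitely many rays $\ell$ lying in the overlaps, and let $f_\ell$ be the jumps. For $\xi<0$, and with suitable orientations, Cauchy's formula reads
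\[
2\pi\sfi f(x_0)e^{\xi x_0}=\int_{\re x=R}\frac{f(x)e^{\xi x}}{x-x_0}\,\rd x+\sum_\ell\int_\ell\frac{f_\ell(x)e^{\xi x}}{x-x_0}\,\rd x.
\]
Since $f$ decays exponentially on $\re x=R$, both sides are holomorphic in $\xi$ near $(-\infty,\sigma)$. So the identity holds on this half-line. The right side is bounded when $x_0$ stays at distance $\geq1$ from the contours. The rays can be moved within the overlaps, and (2) follows.

In case (3), the identity holds for all real $\xi$, and the right side is $O(e^{C\xi^{p+1}})$ for $\xi\geq1$. Take $\xi=\varepsilon(\re x_0)^{1/p}$ with $\varepsilon$ small.
\end{proof}

\end{document}
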